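\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{step}{Step}[section]
\renewcommand{\thestep}{\arabic{step}}
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Rank and Existence of Recursion Operators]{An a priori rank and a
decision algorithm for recursion operators of nonlinear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algorithms that compute recursion operators by undetermined coefficients
start from a guess for the rank, so their failure proves nothing. This paper
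removes the guess for dilation invariant polynomial evolution systems with
positive weights and nonsingular linear dispersion. The order and the number
of components are arbitrary.

The linear and quadratic terms determine an integer $N$. If the system has an
integro-differential recursion operator of any rank, then it has one of rank
exactly $N$, possibly in the form of an infinite series. If it has a recursion
operator all of whose powers are weakly nonlocal, then it has such an operator
of an explicitly given rank. The existence of such an operator is therefore
decidable.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

A recursion operator is among the most useful signs that a nonlinear partial
differential equation (PDE) is integrable. Baldwin, Hereman, and Sayers
\cite{BHS} gave an algorithm to search for one. They guess the rank from a few
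symmetries, write down a candidate of that rank, and solve for its
coefficients. When all coefficients vanish, one cannot tell whether the guess
was wrong or no operator exists. The later version \cite{BH} still leaves this
choice to the user, on the grounds that it cannot be made in advance.

Results valid in all orders are known for symmetries. Sanders and Wang
\cite{SW} classified the integrable scalar equations of positive weight, whose
recursion operators can then be found case by case (see \cite{Wang,Car}). For
two components there are results on triangular systems \cite{BSW}, approximate
symmetries \cite{vdK}, systems of odd order \cite{MNW}, and certain systems of
order four \cite{Shi}. For recursion operators, the perturbative methods of
\cite{ZK,MN} give an infinite sequence of necessary conditions. We know of no
earlier bound on the rank, and no terminating existence test, for general
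systems. This paper supplies both.

We consider systems of $M$ polynomial evolution equations over $\C$,
\begin{equation}
  \label{system}
  \vec{u}_t=\vec{F}(\vec{u})=L(D_x)\vec{u}+\text{nonlinear terms},
\end{equation}
under the following standing hypothesis.
\begin{itemize}
\item[(H)] The system is dilation invariant with $w(D_x)=1$, rational weights
  $w(u_i)=w_i>0$, and integer weight $w(D_t)=n\ge 2$. Moreover,
  $\det L\neq0$.
\end{itemize}
Nothing will depend explicitly on $x$ or $t$. The defining equation for a
recursion operator is then
\begin{equation}
  \label{defining}
  D_tR=\vec{F}'\circ R-R\circ\vec{F}',
\end{equation}
where $\vec{F}'$ is the Fr\'echet derivative and $D_tR=R'[\vec{F}]$. An
operator has \emph{rank} $s$ if its $(i,j)$ entry has weight $s+w_i-w_j$. Its
value at $\vec{u}=\vec{0}$ is denoted by $R_0(D_x)$.

\begin{definition}
A \emph{recursion operator} is a solution of (\ref{defining}) of positive rank
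for which $R_0$ is not nilpotent. An operator is \emph{weakly nonlocal}
\cite{MaN} if it is a finite sum
\begin{equation}
  \label{wnl}
  E+\sum_a\vec{G}_aD_x^{-1}\gamma_a^{\mathrm T},
\end{equation}
where $E$ is a differential operator and all coefficients, including the
vectors $\vec{G}_a$ and $\gamma_a$, are differential polynomials. It is
\emph{iterable} if all its positive powers are weakly nonlocal.
\end{definition}

If $L$ has distinct eigenvalues, the condition on $R_0$ only excludes $R=0$
(see Lemma \ref{lem:general}).

The operators sought in \cite{BHS,BH} are iterable. They have the form
(\ref{wnl}), the $\vec{G}_a$ are symmetries, and symmetries are mapped to
symmetries. Now if $R$ can be applied to $\vec{G}$, that is, if
$\gamma_a^{\mathrm T}\vec{G}=D_xh_a$ with polynomial $h_a$, then up to a
differential operator
\[
  R\circ\vec{G}D_x^{-1}\gamma^{\mathrm T}
  =(R\vec{G})D_x^{-1}\gamma^{\mathrm T}
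   -\sum_a\vec{G}_aD_x^{-1}h_a\gamma^{\mathrm T}.
\]
By induction, $R^j$ is weakly nonlocal with left factors $R^i\vec{G}_a$,
$i<j$. Other conditions that make all powers weakly nonlocal are given in
\cite{Ser,Car}.

We also use the larger class of \emph{admissible} operators
(Definition \ref{def:admissible}), in which $D_x^{-1}$ may be nested to any
depth and infinite series in $\vec{u}$ are allowed.

The linear and quadratic terms of $\vec{F}$ determine a finitely generated
subgroup of $\C^*$, defined in (\ref{Gamma}). Let $N$ be the number of roots of
unity in it. Put $\omega=\max_{i,j}(w_i-w_j)$. Put $\delta=4n$ if $L$ is
diagonal, and $\delta=4nM^6$ otherwise.

\begin{theorem}
\label{thm:main}
Let (\ref{system}) satisfy {\rm(H)}.
\begin{enumerate}
\item[(a)] If it has an admissible recursion operator $R$ of any rank, then it
  has an admissible recursion operator $Q$ of rank $N$, such that $Q$ and $R$
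  have a common positive power.
\item[(b)] If $R$ is iterable, then $Q^q$ is iterable for every integer $q$
  with $qN\ge\delta+\omega$.
\item[(c)] For systems with algebraic coefficients, an algorithm decides
  whether an iterable recursion operator exists, and computes one if it does.
\end{enumerate}
\end{theorem}

Extracting roots of formal recursion operators is a standard device
\cite{MSS}, but such roots are usually not admissible. The point of the theorem
is to identify a root that is.

Section \ref{sec:formal} solves (\ref{defining}) in formal series. In
Section \ref{sec:rank} we compute $N$ and prove (a). Section \ref{sec:decide}
contains the proofs of (b) and (c), and a shorter test for systems with one
known symmetry.

For comparison we use the two examples of \cite{BHS}. They are the
Kaup-Kupershmidt equation,
\begin{equation}
  \label{kk}
  u_t=u_{5x}+5uu_{3x}+\tfrac{25}{2}u_xu_{2x}+5u^2u_x,
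\end{equation}
and the Hirota-Satsuma system,
\begin{equation}
  \label{hs}
  u_t=\alpha(u_{3x}+6uu_x)-2vv_x,\qquad v_t=-v_{3x}-3uv_x,\qquad\alpha>0.
\end{equation}
A third example shows that no bound can depend on $n$, $M$, and the weights
alone. All examples are worked by hand.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Formal Solutions of the Defining Equation}
\label{sec:formal}

We use the symbolic method of \cite{GD,SW}. The solution of (\ref{defining}) as
a series in the fields goes back to \cite{ZK,MN}; we derive the form that we
need.

\subsection{Symbols}

Let $K=\{1,\dots,k\}$. For $I\subseteq K$ put
\[
  \xi_I=\sum_{a\in I}\xi_a,\qquad \ell_I=\eta+\xi_I .
\]
Substitute $\vec{u}=\sum_a\epsilon_a\vec{c}_ae^{\xi_ax}$, with
$\vec{c}_a\in\C^M$, into an operator $A$. Apply the result to $e^{\eta x}$,
using $D_x^{-1}e^{yx}=e^{yx}/y$. The coefficient of
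$\epsilon_1\cdots\epsilon_ke^{\ell_Kx}$ is the \emph{symbol} $A_k$ of degree
$k$. It is a matrix of rational functions of $\xi_1,\dots,\xi_k,\eta$, linear
in each $\vec{c}_a$ and symmetric in the pairs $(\vec{c}_a,\xi_a)$. Expansion
in $\eta^{-1}$ recovers $A$ as a pseudo-differential operator.

We allow any sequence $(A_k)_{k\ge0}$ of such matrices as a formal operator.
The \emph{entries} of $A_k$ are obtained by taking basis vectors
$\vec{c}_a=\vec{e}_{i_a}$. Rank $s$ means that the $(i,j)$ entry is homogeneous
of degree
\begin{equation}
  \label{degree}
  s+w_i-w_j-\textstyle\sum_a w_{i_a}.
\end{equation}
Write $A_I(\eta)$ for the symbol of degree $|I|$ evaluated on the pairs with
$a\in I$. Then
\begin{equation}
  \label{rules}
  (AB)_K(\eta)=\sum_{I\subseteq K}A_{K\setminus I}(\ell_I)B_I(\eta),\qquad
  (D_tA)_K=\sum_{\emptyset\ne J\subseteq K}A_{K/J}.
\end{equation}
In $A_{K/J}$ the pairs with $a\in J$ are replaced by the single pair
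$(\vec{F}_J,\xi_J)$, where $\vec{F}_J$ is the coefficient of
$e^{\xi_Jx}\prod_{a\in J}\epsilon_a$ in $\vec{F}(\vec{u})$. These rules make the
formal operators an associative algebra with derivation $D_t$.

\begin{definition}
\label{def:admissible}
A rational function is \emph{admissible} if its denominator is a product of
powers of the $\ell_I$. A symbol or formal operator is admissible if all its
entries are.
\end{definition}

By (\ref{rules}), the admissible operators form an algebra. It contains $D_x$,
$D_x^{-1}$, all differential polynomials, and series such as
$(D_x+g)^{-1}=\sum_j(-D_x^{-1}g)^jD_x^{-1}$, where $g$ is a differential
polynomial without constant term.

\subsection{The general solution}

In degree zero, (\ref{defining}) says that $R_0$ commutes with $L$. In degree
$k\ge1$ it reads
\begin{equation}
  \label{recursion}
  H_kR_K=\sum_{|J|\ge2}R_{K/J}
   +\sum_{I\ne\emptyset}R_{K\setminus I}(\ell_I)\vec{F}'_I(\eta)
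   -\sum_{I\ne K}\vec{F}'_{K\setminus I}(\ell_I)R_I(\eta),
\end{equation}
where
\[
  H_kX=L(\ell_K)X-XL(\eta)-\sum_aX|_{\vec{c}_a\to L(\xi_a)\vec{c}_a}.
\]
The right side of (\ref{recursion}) involves only symbols of $R$ of degree less
than $k$.

By (H), $L_{ij}(\eta)=L_{ij}(1)\eta^{n+w_i-w_j}$. Hence $L(\eta)$ has
eigenvalues $\lambda_i\eta^n$, where the $\lambda_i\ne0$ are the eigenvalues of
$L(1)$. The map $H_k$ is a Kronecker sum. It is given by a polynomial matrix of
size $M^{k+2}$, whose determinant is the product of the polynomials
\begin{equation}
  \label{Delta}
  \Delta=\lambda_i\ell_K^n-\lambda_j\eta^n-\sum_{a=1}^k\lambda_{i_a}\xi_a^n
\end{equation}
over all choices of indices. Part (ii) of the next lemma uses the singular
locus argument familiar from \cite{Beu,SW}.

\begin{lemma}
\label{lem:Delta}
{\rm(i)} For $k\ge1$, $\Delta\ne0$.
{\rm(ii)} For $k\ge3$, $\Delta$ is irreducible.
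{\rm(iii)} For $k\ge5$, $\Delta$ does not vanish identically on any linear
subspace of codimension at most two.
\end{lemma}

\begin{proof}
The map $(\xi,\eta)\mapsto y=(\ell_K,\eta,\xi_1,\dots,\xi_k)$ identifies
$\C^{k+1}$ with a hyperplane in $\C^{k+2}$. On it, $\Delta$ is the restriction
of a form $\sum b_\nu y_\nu^n$ with all $b_\nu\neq0$. Since $n\ge2$, the
gradient map $y\mapsto(nb_\nu y_\nu^{n-1})$ has finite fibres.

If the form vanishes on a linear subspace $V$, then the gradient maps $V$ into
its annihilator. Thus $\dim V\le k+2-\dim V$. For $\dim V=k+1$ this forces
$k\le0$, and for $\dim V\ge k-1$ it forces $k\le4$. This proves (i) and (iii).

At a singular point of $\Delta=0$ the gradient is proportional to the normal of
the hyperplane. So the singular set has dimension at most one. If
$\Delta=\Delta_1\Delta_2$ with nonconstant factors, the singular set contains
the cone $\Delta_1=\Delta_2=0$, of dimension at least $k-1$. Hence $k\le2$.
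\end{proof}

\begin{lemma}
\label{lem:general}
There is a unique formal operator $S$ with $S_0=\mathrm{Id}$ and
$D_tS=\vec{F}'S-SL$. It has rank zero. With $T=S^{-1}$, the formal solutions of
(\ref{defining}) are exactly the operators $R=SR_0T$ for which $R_0$ commutes
with $L$. Thus, for $j\ge0$,
\begin{equation}
  \label{conjugate}
  (R^j)_K=\sum_{I\subseteq K}S_{K\setminus I}(\ell_I)\,R_0(\ell_I)^j\,T_I(\eta).
\end{equation}
For $k\le4$, the product of an entry of $S_{K\setminus I}(\ell_I)$ and an entry
of $T_I(\eta)$ is a sum of fractions whose denominators have degree at most
$\delta$.
\end{lemma}

\begin{proof}
The equation for $S$ is (\ref{recursion}) without the middle sum. By
Lemma \ref{lem:Delta}(i) it has a unique solution, and the recursion preserves
the rank. Next, $R$ solves (\ref{defining}) if and only if $X=TRS$ solves
$D_tX=LX-XL$. This requires $X_0L=LX_0$. The first nonzero $X_k$ with $k\ge1$
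would satisfy $H_kX_k=0$, which is impossible. So $X=X_0=R_0$.

Finally, $D_tT=LT-T\vec{F}'$, which is (\ref{recursion}) without the last sum.
By induction, the entries of $S_k$ and $T_k$ are sums of fractions with at most
$k$ factors in the denominator. Each factor comes from inverting some $H_j$,
$j\le k$, followed by a linear substitution. If $L$ is diagonal, so is $H_j$,
and the factor has degree $n$. In general it has degree
$\deg\det H_j=nM^{j+2}$, which is at most $nM^6$ for $j\le4$.
\end{proof}

\subsection{Weak nonlocality}

Let $W_k$ be the set of functions $P+\sum_IP_I/\ell_I$ with polynomial $P$ and
$P_I$. It is a module over $\C[\xi,\eta]$. An operator is weakly nonlocal if and
only if finitely many of its symbols are nonzero and their entries lie in the
$W_k$. Indeed, after division by $\ell_I$ the $P_I$ do not depend on $\eta$.
The decomposition is then unique, so it inherits the symmetry of the symbol. A
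monomial of $P_I$ splits into variables outside $I$ and variables in $I$, which
give the left and right factors in (\ref{wnl}).

We call $\fp=(\ell_I,\ell_J)\subset\C[\xi,\eta]$ a \emph{test ideal}; the case
$I=J$ is allowed. Let $v_\fp$ be the order of vanishing along its zero set.
This is a valuation on rational functions, and $v_\fp(P)\le\deg P$ for every
nonzero polynomial $P$.

\begin{lemma}
\label{lem:test}
{\rm(i)} The only forms $\ell_A$ in $\fp=(\ell_I,\ell_J)$ are $\ell_I$ and
$\ell_J$. If $\ell_A,\ell_B\notin\fp$ and $\ell_A\equiv z\ell_B \pmod\fp$ with
$z\in\C$, then $z=\pm1$.

{\rm(ii)} An admissible function $X$ lies in $W_k$ if and only if
$v_\fp(X)\ge-1$ for all test ideals $\fp$.
\end{lemma}

\begin{proof}
(i) Put $\eta=-\xi_I$ and change the sign of $\xi_a$ for $a\in I$. Then
$\ell_A$ becomes $\xi_{A'}$, where $A'$ is the symmetric difference of $A$ and
$I$. The forms $\xi_{A'}$ with $A'\ne\emptyset$ are pairwise nonproportional,
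which gives the first claim.

For the second, we have $\xi_{A'}-z\xi_{B'}=b\,\xi_{J'}$ with $b\in\C$ and
$A'\ne\emptyset,J'$. If some $a\in A'$ lies outside $J'$, the coefficient of
$\xi_a$ gives $z=1$. Otherwise choose $a\in A'$ and $a'\in J'\setminus A'$.
Comparing the coefficients of $\xi_a$ and $\xi_{a'}$ gives
$1-z\beta=-z\beta'$ with $\beta,\beta'\in\{0,1\}$. So $z=\pm1$.

(ii) Necessity is clear. Conversely, the conditions with $I=J$ give
$X=P/\prod_A\ell_A$ with polynomial $P$. By (i), the other conditions say that
$P\in(\ell_I,\ell_J)$ for all $I\ne J$. Expand $X$ in partial fractions with
respect to $\eta$. The entire part is a polynomial, because the denominator is
monic in $\eta$. The residue at $\eta=-\xi_I$ is
\[
  P(\xi,-\xi_I)\Big/\prod_{J\ne I}(\xi_J-\xi_I).
\]
The factors of this denominator are pairwise nonproportional, and each divides
the numerator. So the residue is a polynomial.
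\end{proof}

\begin{lemma}
\label{lem:four}
An admissible solution $R$ of (\ref{defining}) of rank $s$ is weakly nonlocal
as soon as the entries of $R_k$ lie in $W_k$ for $k\le4$.
\end{lemma}

\begin{proof}
Let $k\ge5$, and assume that the entries of $R_j$ lie in $W_j$ for $j<k$. Then
the right side of (\ref{recursion}) has entries in $W_k$. Multiplying by the
adjugate of $H_k$ shows that $(\det H_k)R_k$ has entries in $W_k$. By
Lemma \ref{lem:Delta}(iii), $v_\fp(\det H_k)=0$ for every test ideal. By
Lemma \ref{lem:test}(ii), $R_k$ has entries in $W_k$.

A nonzero homogeneous element of $W_k$ has degree at least $-1$. Since the
weights are positive, (\ref{degree}) forces $R_k=0$ for large $k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Rank of a Recursion Operator}
\label{sec:rank}

In this section we prove Theorem \ref{thm:main}(a). The operator $Q$ is a
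fractional power of $R$. Near each possible pole we approximate $Q$ by a
polynomial in $R$, which shows that the pole does not occur.

\subsection{Algorithm and proof}

The first step uses only the system. The other three start from an admissible
recursion operator $R$ of rank $s$.

\begin{step}[Compute the number $N$]
By (\ref{recursion}), $S_1=-T_1=-H_1^{-1}\vec{F}'_1$. The denominators of its
entries are binary forms in $\xi$ and $\eta$. Define
\begin{equation}
  \label{Gamma}
  \cZ=\{z\in\C^*:\ S_1\text{ has a pole along }\xi+\eta=z\eta\},\qquad
  \Gamma=\langle-1,\cZ\rangle\subset\C^*.
\end{equation}
The group $\Gamma$ is finitely generated, so its torsion subgroup is finite.
Let $N$ be the order of that subgroup.
\end{step}

\begin{step}[Extract a root]
Since $R_0\neq0$ and the weights are rational, $s$ is rational. Replacing $R$ by
a power, we may assume that $s$ is a positive integer. The matrix
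$C(\eta)=\eta^{-s}R_0(\eta)$ has rank zero. Its entries are Laurent monomials,
and its eigenvalues are constants, not all zero.

Call two nonzero eigenvalues equivalent if their ratio is $z^s$ for some
$z\in\Gamma$. In each class choose one eigenvalue $r_0$ and a number $\rho$ with
$\rho^s=r_0^N$. For an eigenvalue $r=r_0z^s$ with $z\in\Gamma$, put
$\tilde r=\rho z^N$. This is well defined, because $z$ is determined up to a
root of unity in $\Gamma$. We have $\tilde r^s=r^N$, and
\begin{equation}
  \label{compatible}
  r=r'z^s,\ z\in\Gamma\quad\Longrightarrow\quad\tilde r=\tilde r'z^N .
\end{equation}

Let $P_r(\eta)$ be the spectral projector of $C(\eta)$ for $r\neq0$. Write
$CP_r=rU_rP_r$, where $U_r=\mathrm{Id}+(C/r-\mathrm{Id})P_r$ is unipotent.
Define
\begin{equation}
  \label{root}
  Q_0(\eta)=\eta^N\sum_{r\ne0}\tilde r\,U_r^{N/s}P_r,\qquad Q=SQ_0T,
\end{equation}
where $U_r^{N/s}$ is a terminating binomial series. The sum is a polynomial in
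$C(\eta)$ with constant coefficients. Hence $Q_0$ has rank $N$ and commutes with
$L$, and it is not nilpotent. Also $Q_0^{sM}=R_0^{NM}$. By
Lemma \ref{lem:general}, $Q$ solves (\ref{defining}) and $Q^{sM}=R^{NM}$.
\end{step}

\begin{step}[Approximate the root by polynomials]
Fix $k\ge1$. Let $\fp$ be a prime ideal of $\C[\xi,\eta]$, with local ring
$\cO$. Call a family $\cI$ of subsets of $K$ \emph{compatible} with $\fp$ if
\[
  I,J\in\cI,\quad \ell_I,\ell_J\notin\fp,\quad
  \ell_J\equiv z\ell_I \pmod\fp,\quad z\in\C
  \qquad\Longrightarrow\qquad z\in\Gamma .
\]
\end{step}

\begin{lemma}
\label{lem:interpolation}
If $\cI$ is compatible with $\fp$, then for every $d\ge1$ there is a polynomial
$p\in\cO[X]$ such that, for all $I\in\cI$ and modulo $\fp^d\cO$,
\[
  p(R_0(\ell_I))\equiv
  \begin{cases}
    Q_0(\ell_I), & \ell_I\notin\fp,\\
    0, & \ell_I\in\fp .
  \end{cases}
\]
\end{lemma}

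\begin{proof}
Consider the units $r\ell_I^s\in\cO$, where $r\ne0$ is an eigenvalue of $C$,
$I\in\cI$, and $\ell_I\notin\fp$. Group them by their residues modulo $\fp\cO$.
In each group choose a representative $x=r\ell^s$, and form the series
\[
  \theta_x(X)=\tilde r\ell^N\sum_{j\ge0}\binom{N/s}{j}\Big(\frac{X-x}{x}\Big)^j .
\]
The polynomials $X$ and $X-x$ are pairwise comaximal in $\cO[X]$, since their
differences are units. For any $e$, the Chinese remainder theorem gives $p$ with
\[
  p\equiv0 \pmod{X^e},\qquad p\equiv\theta_x \pmod{(X-x)^e}
  \quad\text{for each representative }x.
\]
We show that this $p$ works for large $e$.

If $\ell_I\in\fp$, the entries of $R_0(\ell_I)^j$ are constant multiples of
powers of $\ell_I$ with exponent at least $js-\omega$. For large $e$ they lie in
$\fp^d$ for all $j\ge e$, as required.

Now let $\ell'=\ell_I\notin\fp$. The spectral projectors of $C(\ell')$ have
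entries in $\cO$, so we may treat each generalized eigenspace separately. For
the eigenvalue zero, both sides vanish once $e\ge M$.

Let $r'\ne0$ be an eigenvalue, and let $x=r\ell^s$ represent $r'\ell'^s$. The
residue of $\ell'/\ell$ has $s$-th power $r/r'$, so it is a constant $z$. By
compatibility $z\in\Gamma$, and (\ref{compatible}) gives
$\tilde r=\tilde r'z^N$. Write $\ell'=z\ell(1+\varepsilon)$ with
$\varepsilon\in\fp\cO$. On the generalized eigenspace of $r'$,
\[
  R_0(\ell')=x(1+\varepsilon)^sU_{r'} .
\]
So $R_0(\ell')-x$ is nilpotent there modulo $\fp^d\cO$. For large $e$ we get
\[
  p(R_0(\ell'))\equiv\tilde r\ell^N(1+\varepsilon)^NU_{r'}^{N/s}
  =\tilde r'\ell'^NU_{r'}^{N/s}
\]
on this space, in agreement with (\ref{root}).
\end{proof}

For $q\ge1$ write $p(X)^q=\sum_jp_jX^j$. Applying (\ref{conjugate}) to both $Q$
and $R$ gives the identity
\begin{equation}
  \label{key}
  (Q^q)_K-\sum_jp_j\,(R^j)_K
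  =\sum_{I\subseteq K}S_{K\setminus I}(\ell_I)
   \big[Q_0(\ell_I)^q-p(R_0(\ell_I))^q\big]T_I(\eta).
\end{equation}
Here the $p_j$ multiply the symbols as ordinary scalar functions.

\begin{step}[Show that no new poles appear]
We prove by induction on $k$ that $Q_k$ is admissible. This is clear for $k=0$.
Let $k\ge1$, let $\pi$ be an irreducible polynomial not proportional to any
$\ell_I$, and put $\fp=(\pi)$. We must show that $Q_K$ has entries in $\cO$.

If $\pi$ does not divide $\det H_k$, this follows from (\ref{recursion}) and the
induction hypothesis. So assume that $\pi$ divides some $\Delta$. It suffices to
find a compatible family $\cI$ such that $S_{K\setminus I}(\ell_I)$ and
$T_I(\eta)$ have entries in $\cO$ for all $I\notin\cI$. Indeed, take $q=1$ and
$d$ large in (\ref{key}). Then every term on the right has entries in $\cO$. So
does every $(R^j)_K$, because $R^j$ is admissible.

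\emph{Case $k=1$.} Up to a constant, $\pi=\xi+\eta-z\eta$ with $z\ne0$. If
$z\in\cZ$, the family of both subsets of $K$ is compatible. If $z\notin\cZ$,
then $S_1$ and $T_1$ have entries in $\cO$, and the empty family works.

\emph{Case $k=2$.} Write $K=\{a,b\}$, and consider the planes
\[
  \ell_{\{a\}}=z\eta\ \ (z\ne0),\qquad
  \ell_K=z\ell_{\{a\}}\ \ (z\ne0),\qquad
  \ell_K=z\eta\ \ (z\ne1).
\]
On these planes $\Delta$ is a linear combination of the $n$-th powers of
\[
  \eta,\ \xi_b,\ z\eta+\xi_b;\qquad
  \eta,\ \xi_a,\ \eta+\xi_a;\qquad
  \xi_a,\ \xi_b,\ \xi_a+\xi_b,
\]
respectively, with at least two nonzero coefficients. For $n\ge2$, the $n$-th
powers of three pairwise nonproportional binary linear forms are linearly
independent. So $\pi$ defines none of these planes.

Apart from the $\ell_I$, the poles of $T_{\{a\}}(\eta)$ and
$S_{\{b\}}(\ell_{\{a\}})$ lie on planes of the first two kinds. These symbols
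therefore have entries in $\cO$. Since planes of the third kind are excluded,
$\cI=\{\emptyset,K\}$ is compatible.

\emph{Case $k\ge3$.} By Lemma \ref{lem:Delta}(ii), $\pi$ has degree $n\ge2$. It
divides no linear form $\ell_J-z\ell_I$ with $I\ne J$. So the family of all
subsets is compatible.

This proves Theorem \ref{thm:main}(a). \qed
\end{step}

\subsection{Examples of the rank computation}

In degree one, (\ref{conjugate}) reads
\begin{equation}
  \label{Rone}
  R_1=S_1R_0(\eta)-R_0(\xi+\eta)S_1 .
\end{equation}
In the examples this formula also shows that no rank below $N$ is possible.

\begin{example}[Kaup-Kupershmidt]
For (\ref{kk}) we have
\[
  \Delta=5\xi\eta(\xi+\eta)(\xi^2+\xi\eta+\eta^2),\qquad
  \vec{F}'_1=\tfrac52(\xi+\eta)(2\xi^2+3\xi\eta+2\eta^2),
\]
and hence
\[
  S_1=-\frac{2\xi^2+3\xi\eta+2\eta^2}{2\xi\eta(\xi^2+\xi\eta+\eta^2)}.
\]
Thus $\cZ=\{1,(1\pm i\sqrt3)/2\}$ and $N=6$. This is the rank that \cite{BHS}
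inferred from a list of symmetries.

With $R_0=\eta^s$, the symbol (\ref{Rone}) is admissible only if $6$ divides
$s$. For $s=6$,
\[
  R_1=6\eta^4+18\xi\eta^3+\tfrac{49}{2}\xi^2\eta^2+\tfrac{35}{2}\xi^3\eta
      +\tfrac{13}{2}\xi^4+\xi^5\eta^{-1}.
\]
This is the part linear in $u$ of the operator in \cite{Wang,BHS}. By
Lemma \ref{lem:general}, every admissible recursion operator of (\ref{kk}) is a
constant multiple of a power of that operator.
\end{example}

\begin{example}[Hirota-Satsuma]
\label{ex:hs}
For (\ref{hs}), $L=\mathrm{diag}(\alpha,-1)\eta^3$. Put
\[
  g(\xi)=(1+\alpha)\xi^2+3\xi\eta+3\eta^2 .
\]
The nonzero entries of $S_1$ are
\begin{align*}
  \vec{c}=\vec{e}_1:&\quad S_1^{11}=-\frac{2}{\xi\eta}, &
  S_1^{22}&=-\frac{3\eta}{\xi g(\xi)},\\
  \vec{c}=\vec{e}_2:&\quad
  S_1^{12}=\frac{2}{\alpha(\xi+\eta)^2+\xi^2-\xi\eta+\eta^2}, &
  S_1^{21}&=-\frac{3\xi}{\eta\,(3\xi^2+3\xi\eta+(1+\alpha)\eta^2)} .
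\end{align*}
A recursion operator has $R_0=\mathrm{diag}(r_1,r_2)\eta^s$. If it is
admissible, the $(1,2)$ entry of (\ref{Rone}) gives $r_2=z^sr_1$ for each root
$z$ of $(1+\alpha)z^2-3z+3$. In particular $r_1r_2\ne0$.

For $\alpha=\frac12$ we find $\cZ=\{1,\pm i,1\pm i,(1\pm i)/2\}$. So
$\Gamma=\langle i,1+i\rangle$ and $N=4$. The $(2,2)$ entry requires $i^s=1$.
For $s=4$ we get $r_2=-4r_1$, as in the operator of \cite{BHS}. The unsuccessful
trial at rank two in that paper is avoided.
\end{example}

\begin{example}[Triangular systems]
The role of roots of unity for the symmetries of triangular systems is known
from \cite{BSW}. Let $h\ge6$ be even, let $\zeta=e^{2\pi i/h}$, and consider
\[
  u_t=\beta u_{2x}+v^2,\qquad v_t=v_{2x},\qquad
  \beta=\frac{1+\zeta^2}{(1+\zeta)^2}.
\]
Here $n=M=w_1=w_2=2$. The only nonzero entry of $S_1$ is $S_1^{12}=-2/\Delta$,
for $\vec{c}=\vec{e}_2$, where
\[
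  \Delta=(\beta-1)(\xi-\zeta\eta)(\xi-\zeta^{-1}\eta).
\]
So $\cZ=\{1+\zeta,1+\zeta^{-1}\}$ and $\Gamma=\langle\zeta,1+\zeta\rangle$.
Since $|1+\zeta|>1$, we have $N=h$.

Admissibility of (\ref{Rone}) requires $r_2=(1+\zeta^{\pm1})^sr_1$, hence
$\zeta^s=1$. For $s=h$ and $r_2=(1+\zeta)^hr_1$, the symbol $R_1$ is a
polynomial, and the right side of (\ref{recursion}) vanishes for $k\ge2$. So
there is a differential recursion operator of rank $h$, and no admissible one of
lower rank. The least rank is therefore unbounded for fixed $n$, $M$, and
weights, and the value $N$ is attained.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Existence of a Recursion Operator}
\label{sec:decide}

The operator $Q$ may be an infinite series. Part (b) of Theorem \ref{thm:main}
provides a finite operator, which can be found by undetermined coefficients.

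\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $R$ be iterable and let $qN\ge\delta+\omega$. The entries of $Q_0^q$ are
monomials in $\eta$ of degree at least $qN-\omega\ge\delta$. In particular they
lie in $W_0$.

Let $1\le k\le4$ and let $\fp$ be a test ideal. Since $-1\in\Gamma$,
Lemma \ref{lem:test}(i) shows that the family of all subsets of $K$ is
compatible with $\fp$. Apply Lemma \ref{lem:interpolation} with $d=\delta$.

Every bracket in (\ref{key}) then has entries in $\fp^\delta\cO$. For
$\ell_I\notin\fp$ this follows by raising the congruence of the lemma to the
power $q$. For $\ell_I\in\fp$, each of the two terms has entries in
$\fp^\delta\cO$. By the bound on denominators in Lemma \ref{lem:general}, the
entries on the right of (\ref{key}) satisfy $v_\fp\ge0$.

On the left, $v_\fp(p_j)\ge0$, and the entries of $(R^j)_K$ satisfy
$v_\fp\ge-1$ because $R$ is iterable. So the entries of $(Q^q)_K$ satisfy
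$v_\fp\ge-1$. Since $Q^q$ is admissible by part (a), Lemmas \ref{lem:test}(ii)
and \ref{lem:four} show that it is weakly nonlocal. The same holds for every
positive multiple of $q$, so $Q^q$ is iterable.
\end{proof}

\subsection{Algorithm and proof}

Assume that the coefficients of $\vec{F}$ are algebraic numbers. The decision
algorithm has three steps.

\begin{step}[Fix the rank]
Compute $\cZ$ from (\ref{Gamma}), and choose a multiple $m$ of $N$ with
$m\ge\delta+\omega$. Any such multiple will do. For instance, $N$ divides the
number of roots of unity in the number field $\mathbb{Q}(\cZ)$. That number is
computable, since only finitely many cyclotomic polynomials have degree at most
$[\mathbb{Q}(\cZ):\mathbb{Q}]$.
\end{step}

\begin{step}[Solve the defining equation]
Form the general operator (\ref{wnl}) of rank $m$, with arbitrary monomials on
both sides of $D_x^{-1}$. It has finitely many coefficients, because the weights
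are positive. Substitution into (\ref{defining}) gives a linear system. Let $R$
be its general solution. No symmetries or densities are needed.
\end{step}

\begin{step}[Test the powers]
Require that the entries of $(R^j)_k$ lie in $W_k$ for $k\le4$ and $1\le j<16M$.
By Lemma \ref{lem:test}(ii), this amounts to finitely many polynomial equations
in the parameters of $R$. Decide by elimination whether they have a solution
with $R_0^M\ne0$. If they do, return the corresponding operator. Otherwise
report that no iterable recursion operator exists.
\end{step}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
All steps are finite. If an iterable recursion operator exists, then by (b)
there is one of rank $m$, and it passes Step 3.

Conversely, suppose that $R$ passes Step 3, and let $k\le4$. The polynomial
\[
  \chi(X)=\prod_{I\subseteq K}\det\big(X-R_0(\ell_I)\big)=\sum_j\chi_jX^j
\]
is monic of degree $2^kM\le16M$. Its coefficients lie in $\C[\xi,\eta]$, since
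the eigenvalues of $R_0(\ell_I)$ are constant multiples of $\ell_I^m$. By the
Cayley-Hamilton theorem and (\ref{conjugate}),
\[
  \sum_j\chi_j\,(R^{i+j})_K=0\qquad(i\ge0).
\]
As $W_k$ is a module over $\C[\xi,\eta]$, the entries of $(R^j)_k$ lie in $W_k$
for all $j$. Each $R^j$ is admissible, so it is weakly nonlocal by
Lemma \ref{lem:four}.
\end{proof}

\subsection{Systems with a known symmetry}

One further symmetry reduces the question for admissible operators to a small
linear problem. The argument adapts to operators the idea of \cite{SW} of playing
two commuting flows against each other.

\begin{theorem}
\label{thm:symmetry}
Suppose that the $\lambda_i$ are distinct. Suppose also that (\ref{system}) has
a symmetry $\vec{u}_\tau=\vec{G}$ satisfying {\rm(H)} with the same $w_i$ and
with $w(D_\tau)\ne n$. Then (\ref{system}) has an admissible recursion operator
if and only if there is a nonzero $Q_0$ of rank $N$, commuting with $L$, for
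which the symbols $Q_1$ and $Q_2$ of $Q=SQ_0T$ are admissible.
\end{theorem}

This condition is a linear system in at most $M$ unknowns. It involves only the
terms of $\vec{F}$ of degree at most three.

\begin{proof}
Necessity follows from Theorem \ref{thm:main}(a). For the converse, note that
the symmetry condition gives $[D_t,D_\tau]=0$ and, on linearizing,
$D_t\vec{G}'-D_\tau\vec{F}'=[\vec{F}',\vec{G}']$. Hence
$D_t-\mathrm{ad}\,\vec{F}'$ commutes with $D_\tau-\mathrm{ad}\,\vec{G}'$, and
$Y=D_\tau Q-[\vec{G}',Q]$ solves (\ref{defining}).

Both $Q_0$ and $\vec{G}'_0$ commute with $L$, which has distinct eigenvalues. So
they commute with each other, and $Q_0$ is not nilpotent. Thus $Y_0=0$, and
$Y=0$ by Lemma \ref{lem:general}.

It follows that $Q$ satisfies (\ref{recursion}) for both flows. For $k\ge3$ the
two determinants $\det H_k$ are coprime, since by Lemma \ref{lem:Delta}(ii)
their irreducible factors have different degrees. By induction, every $Q_k$ is
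admissible.
\end{proof}

\subsection{An example of nonexistence}

The symbols of degree two may already rule out all ranks, so it is sensible to
inspect them before Step 2.

\begin{example}[Hirota-Satsuma]
We show that (\ref{hs}) has no admissible recursion operator when
$\alpha\ne\frac12$. Take $k=2$ and $\vec{c}_1=\vec{c}_2=\vec{e}_1$, and put
$\sigma=\xi_1+\xi_2$ and $\mu=\xi_1-\xi_2$. With the entries found in
Example \ref{ex:hs}, the recursion for $S$ gives
\[
  S_2^{22}=\frac{9\eta\,\Phi}{\sigma\Pi},\qquad
  \Phi=\frac{\eta+\xi_1}{\xi_1g(\xi_1)}+\frac{\eta+\xi_2}{\xi_2g(\xi_2)}
       +\frac{2\alpha}{g(\sigma)},
\]
where
\[
  \Pi=g(\sigma)-3\alpha\xi_1\xi_2
     =3\big(\eta+\tfrac12\sigma\big)^2+\tfrac14(1+\alpha)\sigma^2
      +\tfrac34\alpha\mu^2 .
\]
The quadratic form $\Pi$ has rank three, so it is irreducible. On $\Pi=0$ we
have $g(\sigma)=3\alpha\xi_1\xi_2$, $g(\xi_1)=-\xi_2A$, and $g(\xi_2)=-\xi_1B$,
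with
\[
  A=3(\eta+\xi_1)-(1+\alpha)\mu,\qquad B=3(\eta+\xi_2)+(1+\alpha)\mu .
\]
Since $A-B=(1-2\alpha)\mu$, this gives
\[
  \Phi|_{\Pi=0}=\frac{(1+\alpha)(1-2\alpha)\mu^2}{3\xi_1\xi_2AB}.
\]
So $S_2^{22}$ has a pole along $\Pi=0$ unless $\alpha=\frac12$.

The symbols of degree one have only linear factors in their denominators, and
$S_2+T_2$ is a sum of products of such symbols. By (\ref{conjugate}),
\[
  R_2^{22}=r_2\big(\eta^s-(\eta+\sigma)^s\big)S_2^{22}
  +\text{terms regular along }\Pi=0 .
\]
For an admissible recursion operator, $r_2\ne0$ by Example \ref{ex:hs}. The
factor $\eta^s-(\eta+\sigma)^s$ is a product of linear forms and cannot cancel
$\Pi$. Hence $R$ is not admissible, whatever its rank.
\end{example}

Some questions remain open. The threshold $\delta+\omega$ is crude: for
(\ref{kk}) it leads to $m=24$, although rank six suffices. A weakly nonlocal
recursion operator that is not iterable is covered by Theorem \ref{thm:main}(a),
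but its existence is not decided by (c). Systems with $\det L=0$ need a
different argument, because some of the polynomials (\ref{Delta}) then vanish.
The algorithm has not been implemented.

\end{document}
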